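# The cyclic structure of permutations without long decreasing subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Choose a permutation of $n$ uniformly among those with no decreasing subsequence of length $d+1$. For every $d$ larger than an absolute constant, we find the limit law of its cycle lengths as $n\to\infty$. Almost all points lie on cycles of length of order $n$, but the law is not the Poisson–Dirichlet law obeyed by uniform and by unimodal permutations. It is given by a random greedy matching, run on the clock $\int dt/Z_t^2$ of a Bessel bridge $Z$ of dimension $d^2-1$.

## 1. Introduction

Write $\mathfrak S_n(d)$ for the set of permutations of $I_n=\{1,\dots,n\}$ which avoid the pattern $[d+1,d,\dots,1]$. These are the unions of $d$ increasing subsequences. Throughout, $\pi$ is a uniformly random element of $\mathfrak S_n(d)$, with $d$ fixed and $n\to\infty$.

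Gannon [8] determined how cycles fit together in the unimodal permutations, and proposed studying the cyclic structure of other pattern-avoiding classes. The unimodal class is now well understood. Thibon [15] found its cycle enumerator, and Diaconis, Fulman and Holmes [5] showed that its long cycles follow the Poisson–Dirichlet law $PD(1)$, as for uniform permutations. Those arguments code cycles by necklaces, which requires the monotone pieces to occupy disjoint intervals. In $\mathfrak S_n(d)$ the pieces are interleaved and no such coding is known. Work on cycles in other classes has mostly counted $n$-cycles avoiding several patterns [1,3], or described fixed points when the pattern has length three [10]. I have found no result in the literature on the long cycles in $\mathfrak S_n(d)$.

The problem also belongs to the theory of band permutations. Hoffman, Rizzolo and Slivken [11] proved that the displacements $\pi(x)-x$ are of order $\sqrt n$, and found their scaling limit. For Mallows permutations, Gladkich and Peled [9] showed that macroscopic cycles appear at band width $\sqrt n$, and that $PD(1)$ holds well above it (see also [16]). Avoiding a decreasing pattern thus places $\pi$ exactly at the critical width.

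In this paper we determine the limit. Let $Z$ be the norm of a standard Brownian bridge in $\mathbb R^{d^2-1}$, and put
$$R(u,v)=\int_u^v\frac{dt}{Z_t^2}.\tag{1}$$
Take independent uniform points $U_1,\dots,U_k$ of $(0,1)$. Given these and $Z$, attach to each ordered pair $(i,j)$, with $i=j$ allowed, an independent Poisson process of intensity $dt/Z_t^2$ on $(\max(U_i,U_j),1)$. Read all the Poisson points from left to right. At a point of the pair $(i,j)$, set $\tau_k(i)=j$ if $i$ has no image yet and $j$ has no preimage yet. Since $R(u,1)=\infty$ almost surely, $\tau_k$ is a permutation of $I_k$.

Our main result, Theorem 11, says that *for all $d\ge d_0$, the first-return map of $\pi$ on $k$ random points converges in law to $\tau_k$*. This determines the joint limit of all the normalised cycle lengths. For example, for $u<v$,
$$\mathbb P\big(\lceil un\rceil\text{ and }\lceil vn\rceil\text{ lie on the same cycle}\big)\longrightarrow\tfrac12\,\mathbb E\,e^{-R(u,v)}\tag{2}$$
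in $L^1(du\,dv)$. The constant $d_0$ is absolute but very large. I expect the result for every $d\ge2$, but the proof does not reach short patterns such as $[321]$. We return to this in section 3.

Several ideas are borrowed. The encoding by two words is from [11]. Studying long cycles by re-routing the paths from a few sample points goes back at least to Arratia, Canfield and Hales [2]. Letting a path recover after it meets itself is in the spirit of Elboim and Sly [7]. We reach small scales by commutators, as in the Solovay–Kitaev theorem [4], and pass from canonical paths to kernel bounds by Nash's method [6].

## 2. The linking structure

Call the elements of $I_n$ *sites*. Given distinct sample sites $x_1,\dots,x_k$, follow $\pi$ from $x_i$ until it first returns to the sample, say at $x_j$. This path is the *link* $i\to j$, and its largest site is its *height*. Our goal is to show that, as we sweep from left to right, every pair that is still free becomes linked at the same explicit rate.

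Fix $d$, $k$ and a small $\varepsilon>0$. Constants $c,C$ may depend on these, but exponents written $O(1)$ are absolute. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le Y(\log n)^C$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. We ignore integer parts. The parameters are
$$\rho=n^{1/7},\quad T=n^\eta,\quad \Lambda=T^{C_0},\quad t_0=\Lambda^{24},\quad t_1=t_0^2,\quad M=t_1^4,\quad t_2=M^{50},\quad W=M\sqrt n .$$
Here $C_0$ is the absolute constant of Proposition 7, and $\eta>0$ is an absolute constant so small that $t_2\le n^{0.001}$. We assume $d\ge d_0:=1+3/\eta$.

Let $a_x$ be the length of the longest decreasing subsequence of $\pi$ ending at position $x$, and put $b_{\pi(x)}=a_x$. The pair of words $(a,b)$ is the *code* of $\pi$. The permutation sends the $r$th $i$ of $a$ to the $r$th $i$ of $b$. For example, $[3,1,4,2]$ has code $(1212,2211)$.

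For any pair of words, let $A_i(x)$ and $B_i(x)$ count the letter $i$ among the first $x$ letters of $a$ and $b$. Put
$$h_i=d(A_i-B_i),\qquad \sigma^2=\frac1d\sum_i h_i^2,$$
so that $\sum_i h_i=0$. Let $\phi_i(x)$ be the position of the $A_i(x)$th $i$ in $b$. Define the approximate inverse $\phi_i^{-1}$ by exchanging $a$ and $b$. Then $\pi(x)=\phi_{a_x}(x)$.

We quote two results about $\mathfrak S_n(d)$. The first is Regev's estimate $|\mathfrak S_n(d)|\sim c\,d^{2n}n^{-(d^2-1)/2}$ [14]. It implies that *whatever holds w.o.p. for independent uniform letters holds w.o.p. for the code of $\pi$*. One such property is:

**(G)** In each word, each letter occurs $|J|/d\pm|J|^{1/2}\log n$ times in every interval $J$.

The second is the main theorem of [11]. The $d$ curves interpolating $(\pi(x)-x)/\sqrt{2dn}$ along the $d$ letters converge in law, uniformly, to the ordered eigenvalues of a traceless Hermitian Brownian bridge. By (G), the same is true of the curves $h_i(nt)/\sqrt{2dn}$. The eigenvalues are distinct for $0<t<1$, and their squares sum to $Z_t^2$. In particular,
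$$\sigma^2(nt)/2n\longrightarrow Z_t^2\quad\text{uniformly, in law.}\tag{3}$$

Cut $[\varepsilon n/2,(1-\varepsilon/2)n]$ into *$a$-blocks* of length $\rho$, and shift these by $\rho/2$ to get *$b$-blocks*. Let $\mathcal G$ record the letter counts of $a$ in the $a$-blocks and of $b$ in the $b$-blocks, together with all letters outside the blocks. An *arrangement* is a pair of words compatible with $\mathcal G$. Write $\|\xi\|$ for the distance from a real number $\xi$ to $\mathbb Z$.

**Lemma 1.** *There are $\delta>0$ and $\mathcal A\in\mathcal G$, with $\mathbb P(\mathcal A)\ge1-\varepsilon$ for large $n$, such that the following holds on $\mathcal A$. Every arrangement is a code, so given $\mathcal G$ the blocks are ordered independently and uniformly. Every arrangement satisfies* (G) *up to an extra error $2\rho$, and at each site of the blocks it satisfies*

**(S)** $h_i-h_{i+1}\ge\delta\sqrt n$ *and* $|h_i|\le\sqrt n/\delta$ *for all $i$;*

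**(D)** $\max_i\|\xi(h_i-h_d)\|\ge1/T$ *whenever* $\delta/(10\sqrt n)\le\xi\le n^{-1/4}$.

**Proof.** Two words with equal letter totals define a permutation. They are its code iff every point $(x,y)$ with letter $i$ has no larger letter to its north-west, and has an $i-1$ there when $i>1$. That is, we need $A_j(x)\le B_j(y)$ for $j>i$, and $A_{i-1}(x)>B_{i-1}(y)$. If (S) holds at $x$ and $b$ satisfies (G) up to $2\rho$, then
$$d\,(A_j(x)-B_j(y))=h_j(x)-h_i(x)+O(n^{0.26}),$$
and these conditions are automatic. So we may reorder the letters of a code well inside a region where (S) holds, provided that (S) and this form of (G) for $b$ survive.

By [11], we can choose $\delta$ so that (S) holds with $2\delta$ on $[\varepsilon n/4,(1-\varepsilon/4)n]$ with probability at least $1-\varepsilon/2$. Work on this event and on (G). Given $x$, condition on everything except the order of $a$ in a window of length $\ell=n/\log^6n$ centred at $x$. At least half of the orders move $h$ by $o(\sqrt n)$, and so give codes. For a uniform order, $(A_i(x))_i$ is multivariate hypergeometric with atoms at most $C\ell^{-(d-1)/2}$. Hence each value of $h(x)$ has probability $\lesssim n^{-(d-1)/2}$.

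For $\xi$ in the stated range, at most $C\sqrt n/T$ integers $g$ with $|g|\le2\sqrt n/\delta$ have $\|\xi g\|\le3/T$. So the probability that all $h_i(x)-h_d(x)$ are such integers is $\lesssim T^{-(d-1)}\le n^{-3}$. Summing over $x$ and over $\xi\in n^{-1}\mathbb Z$ shows that (D) holds with $2/T$, outside probability $o(1)$.

Let $\mathcal A$ be the event that some arrangement satisfies (G) and these stronger forms of (S) and (D). Changing the arrangement moves each $h_i$ by at most $2d\rho=o(n^{1/4}/T)$, which gives the Lemma. ∎

From now on we work on $\mathcal A$, at sites within $o(n)$ of the *bulk* $[\varepsilon n,(1-\varepsilon)n]$. A *path* is a piece of an orbit of $\pi$ or of $\pi^{-1}$. Two sites are *near* if they are within $2\rho$, and a sequence of sites is *simple* if no two of its terms are near.

The step $x\mapsto\pi(x)$ *uses* the $a$-block of $x$ and the $b$-block of $\pi(x)$. To *explore* a path is to reveal the blocks it uses, one step at a time. By Doob's inequality, if an event holds w.o.p., then w.o.p. its conditional failure probability stays superpolynomially small throughout an exploration.

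Put $P(x,x')=\mathbb P(\pi(x)=x'\mid\mathcal G)$. This matrix is doubly stochastic. In a step of the Markov chain $P$, each letter has probability $(1+O(n^{-0.07}))/d$. A simple sequence $x_0,\dots,x_L$ that uses no revealed block is a path of $\pi$ with conditional probability
$$P(x_0,x_1)\cdots P(x_{L-1},x_L).\tag{4}$$
So a path behaves like the chain until it comes near something already explored. The next four lemmas control such encounters.

Fix a vector $h$ satisfying (S), and a word $w=i_1\cdots i_t$ with $t\le t_2$. Put $S_s=h_{i_1}+\dots+h_{i_s}$ and
$$Y_w(x)=d\sum_{s=1}^t\big(\bar A_{i_s}(x+S_{s-1})-\bar B_{i_s}(x+S_s)\big),$$
where $\bar A_i(x)=A_i(x)-x/d$ and $\bar B_i(x)=B_i(x)-x/d$.

Suppose that $h=h(z)$ for some $z$ within $Ct_2\sqrt n$ of $x_0$. Suppose also that $x_s=\phi_{i_s}(x_{s-1})$, where each step may be computed in a different arrangement. We have $\phi_i(x)-x=d(\bar A_i(x)-\bar B_i(\phi_i x))$, so (G) gives
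$$x_s=x_0+S_s+O(n^{0.26}),\qquad x_t-x_0=Y_w(x)+O(n^{0.145})\quad\text{for all }x=x_0+O(n^{0.26}).\tag{5}$$
Call $(w,x)$ *resonant* if $|S_t|\le n^{0.3}$ and $|Y_w(x)|\le n^{0.15}$. By (5), if $x_t$ is near $x_0$ then $(w,x)$ is resonant.

**Lemma 2.** *Let the letters be independent, and put $x^*=x+\max_{0\le s<t}S_s$. Given $b$, and given $a$ up to $x^*-n^{0.4}$, the pair $(w,x)$ is resonant with probability at most $Cn^{-0.05}$.*

**Proof.** Assume $|S_t|\le n^{0.3}$. For $x^*-n^{0.4}<z\le x^*$, the letter $a_z$ contributes
$$d\cdot\#\{s:\ i_s=a_z,\ x+S_{s-1}\ge z\}$$
to $Y_w(x)$. This is positive for some letter. It vanishes for the letter 1, because a step $h_1\ge\delta\sqrt n$ from there would overshoot $x^*$ by more than $n^{0.3}$.

The Kolmogorov–Rogozin inequality [12] says that a sum of $N$ independent integer variables, each with atoms at most $1-1/d$, has atoms at most $C/\sqrt N$. So $Y_w(x)$ has atoms at most $Cn^{-0.2}$. ∎

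A *slab* is an interval $(y,y+4W]$. Call a site of the slab *regular* if its forward path passes beyond $y+4W$ within $t_2$ steps, and until then is simple and visits the slab at most $M^3$ times.

**Lemma 3.** *W.o.p. every slab has at most $M^{-22}\sqrt n$ irregular sites. The same holds for backward paths.*

**Proof.** Fix $h$, $w$ and an interval of length $\sqrt n$. Apply Lemma 2 successively along a progression of difference $n^{0.4}$ in this interval. The probability that more than $n^{0.055}$ of its $n^{0.1}$ terms are resonant is at most $\exp(-n^{0.05})$. There are only $\exp(Cn^{0.001})$ choices of $h$, $w$ and the progression. So w.o.p. each such interval has at most $n^{0.455}$ resonant sites, for every $h$ and $w$.

Now condition on $\mathcal G$. By (4), the probability that a site is irregular can be computed for the chain $P$. Sum over the starting sites and over the two times of a near pair, and use double stochasticity. The expected number of starting sites whose first $t_2$ steps are not simple is then at most $Ct_2^3n^{0.455}$.

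The letters of the chain can be coupled to uniform ones with error $Ct_2n^{-0.07}$. By (5), the chain then follows the walk $S_s$, which has mean zero and steps of order $\sqrt n$. This walk violates the other two requirements with probability at most $CM/\sqrt{t_2}$. So the expected number of irregular sites is at most $CM^{-23}\sqrt n$.

This number depends on at most $Ct_2\sqrt n/\rho$ blocks. Reordering one block changes it by at most $C\rho t_2$. By the bounded differences inequality, it is w.o.p. within $n^{0.33}$ of its conditional mean. Exchanging $a$ and $b$ gives the statement for backward paths. ∎

Call the multiples of $\sqrt n$ *levels*, and put $\Delta=t_1^3\sqrt n$.

**Lemma 4.** *W.o.p. the following holds for every $z$, and every path that starts at or before $z$ and passes beyond $z+\Delta$. There is a level $z'\in[z,z+\Delta/2]$ such that the $t_1$ steps following the first passage beyond $z'$ form a simple path, whose sites after the first all exceed $z'+\delta\sqrt n/2$. The same holds with left and right exchanged.*

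**Proof.** By symmetry, consider a forward path moving right. Take independent letters, fix $z$ and the starting site, and try levels $z'$ spaced $t_1^{3/2}\sqrt n$ apart. Condition on the letters up to $z'$, and assume that $h=h(z')$ satisfies (S). These letters and $b$ determine the first site $x$ of the path beyond $z'$.

Call a word $w$ of length $t_1$ *ascending* if $i_1=1$ and $S_s\ge S_1$ for all $s\ge1$. Every word with nonnegative sum has a cyclic shift with nonnegative partial sums. So ascending words form a fraction at least $c/t_1$ of all words.

By Lemma 2, the expected fraction that are ascending and have a subword $i_{s+1}\cdots i_{s'}$ resonant at $x+S_s$ is at most $Ct_1^2n^{-0.05}$. Call the other ascending words *safe*.

Cut $a$ to the right of $z'$ into blocks of length $\rho$, and condition on $b$ and on the block counts. By (5), a word that is safe for one ordering of these blocks produces a simple sequence in every ordering. The path from $x$ therefore follows it with probability at least $\frac12d^{-t_1}$.

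So each level succeeds with conditional probability at least $c/t_1$, using only letters before the next level tried. All of them fail with probability at most $\exp(-c\sqrt{t_1})$. ∎

**Lemma 5.** *W.o.p., for any two disjoint simple paths $\gamma,\gamma'$ of at most $t_2$ steps, the times at which $\gamma$ is near $\gamma'$ are covered by $\log n$ intervals of length $t_0$.*

**Proof.** Orient both paths forwards. Take independent letters, fix the starting sites and the lengths, and reveal $b$. Follow $\gamma'$ and then $\gamma$, revealing all the numbers $A_i(x-1)$ and $A_i(x)$ at each site $x$ visited.

While the paths are simple and disjoint, each new site of $\gamma$ lies in a gap of length at least $\rho$ between revealed sites. Indeed, two revealed sites within $\rho$ of it would both belong to $\gamma'$, and would be near each other. Stop if (G) fails on this gap. Otherwise each letter has conditional probability at most $(1+n^{-0.07})/d$. So, after its first letter, the word of $\gamma$ has at most twice its uniform probability.

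Let $h$ be the value at the start of $\gamma$, which we may assume satisfies (S) and (D). For uniform letters and $s\ge t_0-1$, Esseen's inequality [12] and (D) give
$$\sup_u\mathbb P(|S_s-u|\le n^{1/4})\le Cn^{1/4}\int_0^{n^{-1/4}}\big|\mathbb E\,e^{2\pi i\xi S_s}\big|\,d\xi\le Cn^{-1/4}.$$
If the conclusion fails, then $\gamma$ is near $\gamma'$ at $\log n$ times which are at least $t_0$ apart. By (5), this has probability at most $2(Ct_2^2n^{-0.23})^{\log n-1}$. ∎

We next show that the chain mixes quickly over distances of order $\sqrt n$.

**Lemma 6.** *Let $T\le Q\le n$ and $1\le r\le D\le n$. Let $g_1,\dots,g_m$ be real numbers, with $m\le Q$ and $|g_j|\le D$. Suppose that $\max_j\|\xi g_j\|\ge1/Q$ whenever $1/(10D)\le\xi\le1/r$. Then every $u\in[-D,D]$ is within $Tr$ of a sum of at most $Q^4$ terms $\pm g_j$.*

**Proof.** Let $S$ be a sum of $Q^4$ independent steps. Each step is $0$ with probability $1/2$, and is otherwise a uniformly chosen $\pm g_j$. The function $\chi(\xi)=\mathbb E\,e^{2\pi i\xi S}$ is nonnegative. It is at least $1/2$ for $|\xi|\le1/(10DQ^2)$, and at most $e^{-cQ}$ for $1/(10D)\le|\xi|\le1/r$.

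Take a Schwartz function $\psi$ whose Fourier transform is even, nonnegative, supported in $[-1,1]$, and at least 1 on $[-\frac12,\frac12]$. Then
$$\mathbb E\,\psi\Big(\frac{S-u}{r}\Big)=r\int\hat\psi(r\xi)\,\chi(\xi)\cos(2\pi\xi u)\,d\xi\ge \frac{c}{nQ^2}.$$
Since $\psi$ decays faster than any power, $|S-u|\le Tr$ must be possible. ∎

For a function $f$ on the sites, write $\|f\|$ for its $\ell^2$ norm, and put
$$\mathcal E(f)=\langle f,(I-P)f\rangle=\tfrac12\,\mathbb E\big(\|f\circ\pi-f\|^2\mid\mathcal G\big),\qquad V_r(f)=\frac1r\sum_{|x-x'|\le r}(f(x)-f(x'))^2 .$$

**Proposition 7.** *There is an absolute constant $C_0$ such that w.o.p. $V_{\sqrt n}(f)\le\Lambda\,\mathcal E(f)$ for every $f$ supported within $o(n)$ of the bulk.*

**Proof.** We use two elementary facts. Clearly $V_r(f)\le C\max_{|u|\le r}\|f(\cdot+u)-f\|^2$. Also, if the maps $\chi,\chi'$ are at most $\mu$-to-one and $|\chi-\chi'|\le r$, then
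$$\|f\circ\chi-f\circ\chi'\|^2\le C\mu V_r(f).\tag{6}$$
To see this, average over the sites within $r$ of both $\chi(x)$ and $\chi'(x)$.

*Step 1: the smallest scale.* Put $r_3=n^{1/15}$, and let $|x-x'|\le r_3$. Suppose first that $x$ is at least $\rho/4$ from the ends of its $a$-block. Given its letter, the rank of $x$ among equal letters is hypergeometric, with variance at least $c\rho$. Since $r_3=o(\sqrt\rho)$, the laws $P(x,\cdot)$ and $P(x',\cdot)$ differ by $o(1)$ in total variation.

Otherwise $x$ is at least $\rho/4$ from the ends of its $b$-block, and the same holds for the transpose of $P$. In both cases, comparing $f(x)$ and $f(x')$ with $f$ at the next site gives $V_{r_3}(f)\le C\mathcal E(f)$.

*Step 2: three families of moves.* By (G), a composition $g$ of $L\le t_2$ maps $\phi_i^{\pm1}$ satisfies
$$g(x')-g(x)=x'-x+\tilde O\big(L|x'-x|^{1/2}+L^2\big),\qquad g^{-1}g(x)=x+\tilde O(L^2).\tag{7}$$
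In particular, $g$ is $\tilde O(L^2)$-to-one. Define
$$\mathcal W_0=\{\phi_i\},\qquad \mathcal W_1=\{c_{il}=\phi_1^{-l-1}\phi_i^{-1}\phi_1\phi_i\phi_1^l:\ i=2,3,\ 1\le l\le T\},$$
and let $\mathcal W_2$ consist of the commutators of pairs from $\mathcal W_1$. By (G) and (7), the members of the three families move sites by at most $\sqrt n/\delta$, $\tilde O(n^{1/4})$ and $\tilde O(Tn^{1/8})$ respectively.

We claim that there are larger bounds $r_0=\sqrt n/\delta$, $r_1=T^{O(1)}n^{1/4}$ and $r_2=T^{O(1)}n^{1/8}$ for which w.o.p. the following holds.

$(*)$ For each $j\le2$, each site $x$ and each $|u|\le r_j$, some product $g$ of $T^{O(1)}$ members of $\mathcal W_j^{\pm1}$ satisfies $|g(x')-x'-u|\le r_{j+1}$ whenever $|x'-x|\le r_j$.

It is enough to apply Lemma 6 to the displacements of the members of $\mathcal W_j$ at $x$, with $D=r_j$, $Q=T^{O(1)}$ and $r=T^{O(1)}r_j^{1/2}$. For then (7) shows that a product moves $x'$ by the sum of these displacements, up to $T^{O(1)}r_j^{1/2}$. This error defines $r_1$ and $r_2$, and for $j=2$ it is below $r_3$ when $\eta$ is small. For $j=0$, the hypothesis of Lemma 6 follows from (D).

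For $j=1,2$, take independent letters and fix $x$, assuming (S) there. For large $d$, both $h_2$ and $h_3$ lie in $[-h_1/2,\,h_1-\delta\sqrt n]$. So one of them, $h_i$, is at least $\delta\sqrt n/2$ from $h_1\mathbb Z$. Write $c_l=c_{il}$.

In computing $c_l(x)$, the word $a$ is consulted only close to the progression $x+h_1\mathbb Z$, with one exception. At the *corner*, close to $x+lh_1+h_i$, we evaluate $A_1$. For $j=1$, centre a window of length $\ell_1=\sqrt n/T$ at each corner. No other step of any $c_l(x)$ consults $a$ in it.

For $j=2$, fix $m$ and suppose $|c_m(x)-x|\ge n^{1/4}/T$. For $l\ne m$, the computation of $c_l^{-1}c_m^{-1}c_lc_m(x)$ passes the $l$th corner twice. By (7), the two passages differ by $c_m(x)-x+\tilde O(Tn^{1/8})$. Centre a window of length $\ell_2=n^{1/4}/T^2$ at the first passage. Again no other step consults $a$ in it.

In both cases, reordering $a$ inside the windows does not move the windows. Condition on everything except these orders. By (7), on (G) we get at least $T-1$ members of $\mathcal W_j$ whose displacements at $x$ have the form
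$$\text{constant}+dN+O(T^2\ell_j^{1/4}).$$
The variables $N$ are independent and hypergeometric, with variance of order $\ell_j$. Taking $j=1$ first shows that a suitable $m$ exists w.o.p., and we take a union bound over $m$.

Put $Q=T^3r_j\ell_j^{-1/2}$ and $r=QT^3\ell_j^{1/4}$. Each $N$ is unimodal with atoms at most $C\ell_j^{-1/2}$. So for $1/(10r_j)\le\xi\le1/r$,
$$\mathbb P\big(\|\xi(\text{constant}+dN)\|\le3/Q\big)\le C\big(Q^{-1}+\xi+r_jQ^{-1}\ell_j^{-1/2}\big)<\tfrac12 .$$
A union bound over $x$ and over $\xi\in n^{-1}\mathbb Z$ now gives the hypothesis of Lemma 6 w.o.p. This proves $(*)$.

*Step 3: comparison.* Fix $|u|\le r_j$. Cut the sites into intervals of length $r_j$, and on each interval use the product supplied by $(*)$. Its partial products move sites by at most $T^{O(1)}r_j$. So each partial product, viewed as one map on all the intervals, is $T^{O(1)}$-to-one. Telescoping and (6) give
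$$V_{r_j}(f)\le T^{O(1)}\Big(\sum_{i,\pm}\|f\circ\phi_i^{\pm1}-f\|^2+V_{r_{j+1}}(f)\Big).$$
Also $\phi_i^{\pm1}(x)=\pi^{\pm1}(x')$ for some $x'=x+\tilde O(1)$. Hence w.o.p., for all $f$,
$$V_{\sqrt n}(f)\le T^{O(1)}\big(\|f\circ\pi-f\|^2+V_{r_3}(f)\big).$$
Take the conditional expectation given $\mathcal G$, and use Step 1. ∎

Cut the sites into intervals $J$ of length $\sqrt n$, and put $\|f\|_*=\sum_J\max_J|f|$. Write $\nabla f(x)=f(x+1)-f(x)$. By a *mixture* we mean a matrix $\mathbb E\,P^L$, where the random length $L$ is independent of everything else and is w.o.p. at most $t_0/3$.

**Corollary 8.** *W.o.p. there are mixtures $K$ and $K'$, with entries at most $C/\sqrt n$ in the bulk, such that $\kappa=KK'K$ has the following property. For each $q$, there is a probability vector $\bar g$, supported within $Ct_0\sqrt n$ of $q$, with*
$$\|\kappa(\cdot,q)-\bar g\|_*=o(n^{-1/2}),\qquad\|\nabla\bar g\|_*=o(n^{-1}),\qquad\|\bar g\|_*\le Cn^{-1/2}.$$

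**Proof.** Let $G_t=(I+t(I-P))^{-1}$. This is the average of $P^L$ over a geometric $L$ of mean $t$. Tails of such lengths contribute superpolynomially small errors, which we omit.

Let $k_w$ be the triangular probability kernel of half-width $w\ge\sqrt n$. By Proposition 7 and (6),
$$\|f-f*k_w\|^2\le C\Lambda\,(w^2/n)\,\mathcal E(f).\tag{8}$$
Let $f$ be a probability vector, and put $f'=G_tf$. Then $\|f\|^2\ge\|f'\|^2+2t\,\mathcal E(f')$. With $w=c(tn/\Lambda)^{1/2}$, (8) gives $\|f'\|^2\le C/w+2t\,\mathcal E(f')$. Therefore $\|f'\|^2\le\frac12\|f\|^2+C/w$.

So $\|G_t^mf\|^2\le C/w$ for $m=\log_2n$, and the same holds for the transpose. Put $K=G_{C\Lambda}^{2m}$. By Cauchy–Schwarz its entries are at most $C/\sqrt n$. The same is then true of $K'=G_t^{m+1}K$, where $t=\Lambda^{23}$.

We have $\kappa(\cdot,q)=Kf$, where $f=(K'K)(\cdot,q)$. The inequalities above give $\mathcal E(f)\le C/(tw)$ with $w=c\Lambda^{11}\sqrt n$. Put $\bar g=f*k_{\Lambda^3\sqrt n}$. Then $\|\bar g\|_*\le C/\sqrt n$ and $\|\nabla\bar g\|_*\le C\Lambda^{-3}/n$.

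By (8), $\|f-\bar g\|^2\le C\Lambda^{-27}/\sqrt n$. The function $f-\bar g$ lives on $\tilde O(t\sqrt n)$ sites, so its $\ell^1$ norm is $\lesssim\Lambda^{-2}$. Since $K$ has range $\tilde O(\Lambda\sqrt n)$, we get
$$\|K(f-\bar g)\|_*\lesssim\Lambda^{-1}/\sqrt n,\qquad\|K\bar g-\bar g\|_*\lesssim\Lambda^{-2}/\sqrt n .\qquad∎$$

Now fix a slab $(y,y+4W]$ and sample sites $x_1,\dots,x_k\le y$. Let $\mathcal F_y$ record $\mathcal G$ and all blocks that meet $[1,y]$. Let $\gamma_i^+$ and $\gamma_i^-$ be the forward and backward paths from $x_i$, stopped on returning to the sample or on passing beyond $y+4W$.

In the next two results, probabilities are conditional on $\mathcal F_y$. The estimates hold w.o.p. in $\mathcal F_y$, uniformly in $y$ and in the sample.

**Lemma 9.** (a) *W.o.p. there is a union $\Omega$ of at most $2\log n$ intervals, of total length $o(W)$, with the following property. The visits of $\gamma_1^+,\dots,\gamma_k^+$ to the slab outside $\Omega$ number at most $M^4$, and no two of them are near.*

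(b) *The following holds outside an event $\mathcal B$ of probability at most $M^{-18}$. Each of the $2k$ paths $\gamma_i^\pm$ either stays at or before $y+W/4$, or ends beyond $y+4W$. Their visits to $(y+W/4,\,y+4W]$ number at most $2kM^3$, and no two of them are near.*

**Proof.** Explore the paths one after another, dividing each into *episodes* and *runs*. We maintain a *zone*, initially $[1,y]$. Each episode starts in the zone, and every site visited before that episode lies in the zone or on a run.

During an episode, a *candidate time* is a time at most $t_1$ steps after the episode first crosses some level of the slab. There are at most $M^2$ candidates, and each is a stopping time. A *fresh stretch* is a simple path of $2t_0$ steps in the slab which is near neither $[1,y]$ nor any site explored earlier. Take the first candidate time at which a fresh stretch begins. The episode ends $L$ steps later, where $L$ is an independent length for $K$, and a run starts at that site $z$.

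The run *succeeds* when it passes beyond $y+4W$. It *fails* earlier if it reaches a sample site, comes near itself or an earlier run, takes more than $t_2$ steps, or visits the slab more than $M^3$ times.

After each episode we enlarge the zone by $2\Delta$ in both directions. After a failure we also move the last site from the run to the zone, and begin a new episode there unless the path has ended. Thus runs are simple, and no two runs are near each other. We abandon the construction after $\log n$ failures.

*An episode stays within $2\Delta$ of the old zone.* Suppose it gets farther than $\Delta$ from the zone. Then it has crossed, for the first time, an interval of length $\Delta$ outside the zone. Lemma 4 gives a simple piece of $t_1$ steps in that interval, away from the zone and from the earlier part of the episode.

This piece is disjoint from the earlier runs, as we check below. By Lemma 5, it is near them only during $O(\log^2n)$ time intervals of length $t_0$. Since $t_1=t_0^2$, it contains a fresh stretch beginning at a candidate time. So the episode has ended by then.

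*A run fails with conditional probability at most $M^{-19}$.* Fix a candidate time, and condition on everything revealed up to it. Let $\beta$ be the next $L$ steps, ending at $z$. Let $\beta'$ be the following $L'$ steps, where $L'$ is an independent copy of $L$. We may restrict to the event that both lie in a fresh stretch.

Obtain $\pi'$ from $\pi$ by resampling the blocks used by $\beta$. Given $\beta$, the law of $\pi'$ is the law that $\pi$ had before $\beta$ was explored. By (4) and Corollary 8, each value of $z$ has probability at most $C/\sqrt n$.

Call a site *bad* if it is irregular for $\pi'$, or if its $\pi'$-path meets a sample site or comes near an earlier run within $t_2$ steps. By Lemma 3, and because $\pi'$ is a bijection, there are w.o.p. at most $M^{-22}\sqrt n+C\rho t_2^2\log n$ bad sites. So $z$ is bad with probability at most $CM^{-22}$.

Similarly, obtain $\pi''$ from $\pi$ by resampling the blocks used by $\beta'$. The $\pi''$-path from the end of $\beta'$ comes near $\beta$ within $t_2$ steps with probability at most $C\rho t_2^2/\sqrt n$.

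Suppose that neither event occurs, and consider the first step of the run after $\beta'$ that uses a block of $\beta$ or $\beta'$. A block of $\beta'$ would make the $\pi'$-path from $z$ non-simple. A block of $\beta$ would bring the $\pi''$-path near $\beta$. So there is no such step. The run therefore coincides with the $\pi'$-path from $z$, and it succeeds. Summing over the $M^2$ candidates proves the bound.

For (a), explore the forward paths only. They are disjoint, as required above. W.o.p. there are fewer than $\log n$ failures. Take $\Omega$ to be the final zone, intersected with the slab. Its length is at most $C\Delta\log^2n=o(W)$.

For (b), explore all $2k$ paths, and let $\mathcal B$ be the event that some run fails. Before the first failure, the zone lies to the left of $y+W/4$, and every path containing a run ends beyond $y+4W$. A forward and a backward path can share a site of the slab only if they are the same link. So the required disjointness holds here too. ∎

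Say that the pair $(i,j)$ is *free at $y$* if $x_i,x_j\le y$, and no link out of $i$ or into $j$ has height at most $y$. Let $\chi_{ij}$ be the indicator of this event, which belongs to $\mathcal F_y$.

**Proposition 10.** (a) *Two links have heights in $(y+W,\,y+3W]$ with probability $o(W/n)$.*

(b) *Let $p$ be the probability that some link has height in $(y,y+W]$. Then*
$$\mathbb P\big(i\to j\text{ is a link with height in }(y+W,\,y+2W]\big)=\frac{2W}{\sigma^2(y)}\big(\chi_{ij}+O(p)+o(1)\big).$$

**Proof.** Note that $W/n=M/\sqrt n$. Say that some initial pieces of the paths $\gamma_i^\pm$ form a *witness* if they already violate the conclusion of Lemma 9(b). A witness implies $\mathcal B$.

*Step 1: negligible links.* Let $i\to j$ have height in $(y+W,y+3W]$. Cut $(y+W/2,y+W]$ into $\sqrt M$ equal intervals. By Lemma 9(a), w.o.p. one of them, $J$, avoids $\Omega$.

Let $x$ be the first site of $\gamma_i^+$ beyond the midpoint of $J$. Put $x'=\pi^L(x)$, where $L$ is an independent length for $K$. Call the path from $x$ to $x'$ the *bridge*. It lies in $J$, it is simple, and it is near no other site of any forward path. Also $x'$ is the $s$th visit of $\gamma_j^-$ to $J$, for some $s\le M^4$.

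Fix $i,j,J,s$. Explore $\gamma_i^+$ up to $x$, then $\gamma_j^-$ up to $x'$, and then the other forward paths. By (4), such a bridge now has conditional probability at most $K(x,x')\le C/\sqrt n$. So the probability that there is such a link, and that the pieces outside its bridge form a witness, is at most
$$CM^5\,\mathbb P(\mathcal B)/\sqrt n=o(W/n).\tag{9}$$
A second link with height in the same range is a witness. This proves (a).

The bound (9) also disposes of links which have two near sites, or more than $3kM^3$ visits, to the right of $y+W/4$. Indeed, a near pair cannot involve the bridge, and the bridge has at most $t_0$ sites.

*Step 2: reduction to an occupation time.* Put $I=(y+W,y+2W]$. Let $q$ be the first site of $\gamma_j^-$ beyond $y+W/2$, and write $\gamma_i^+=(X_s)$. Let $A_s$ be the event that the following three conditions hold:

- The site $q$ exists, and $\gamma_i^+$ has not been stopped by time $s$.
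- We have $\max_{r\le s}X_r\in I$.
- The piece $X_0,\dots,X_s$ and the piece of $\gamma_j^-$ up to $q$ together make at most $3kM^3$ visits to the right of $y+W/4$, no two of them near.

Let $L$ now be an independent length for $\kappa$. Consider a link $i\to j$ with height in $I$ that was not discarded in Step 1. It passes through $q$. If $X_s$ is the site $L$ steps before $q$, then $A_s$ holds, and the path from $X_s$ to $q$ is simple and near no other explored site. Conversely, $A_s$ and such a connecting path produce a link $i\to j$ with height in $I$, and $s$ is unique.

By (4), the probability of this is $\mathbb E\sum_s1_{A_s}\kappa(X_s,q)$, minus the weight of those chain paths from $X_s$ to $q$ that create a near pair.

To bound that weight, cut the chain path into three parts according to $\kappa=KK'K$. The interior of some part contains neither site of the near pair. Bound the kernel of that part by $C/\sqrt n$. What remains is a forward continuation from $X_s$ and a backward continuation from $q$, containing a near pair. By (4), this has the same probability for the chain as for the true paths, and for the true paths it implies $\mathcal B$.

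There are at most $3kM^3$ choices for the visit $X_s$. So the weight is at most $CM^3\,\mathbb P(\mathcal B)/\sqrt n$, and the probability in (b) equals
$$\mathbb E\sum_s1_{A_s}\,\kappa(X_s,q)+o(W/n).\tag{10}$$

*Step 3: a discrete Tanaka formula.* The event $A_s$ holds on an interval of times $\theta\le s<\theta'$. Put $\theta=\infty$ if it never holds. Suppose that $A_s$ holds and $X_s>y+W/3$. Then the $a$-block of $X_s$ is unrevealed. So by (5) the next step is $O(\sqrt n)$, with conditional mean $O(n^{0.43})$ and second moment $(1+o(1))\sigma^2(y)$.

Let $f$ be a probability vector supported within $W/10$ of $q$, and put $F(x)=\sum_zf(z)(x-z)_+$. This function is convex and has slope 1 on $I$. Outside $\mathcal B$, the path enters $I$ at time $\theta$ and passes beyond $I$ at time $\theta'$. Hence
$$\mathbb E\big(F(X_{\theta'})-F(X_\theta);\ \theta<\infty\big)=W\,\mathbb P(\theta<\infty)+o(W).\tag{11}$$
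Write the left side as a sum of increments. The conditional means of the steps contribute $O(M^3n^{0.43})=o(W)$.

First take $f$ uniform on the $C\sqrt n$-neighbourhood of an interval of length $\sqrt n$. Each visit to this interval contributes at least $c\sqrt n$. So every such interval within $W/20$ of $q$ is visited at most $CM$ times on average during $[\theta,\theta')$.

Next take $f=\bar g$, from Corollary 8. By Taylor's formula and the bound on visits, the left side of (11) is
$$\tfrac12(1+o(1))\,\sigma^2(y)\ \mathbb E\sum_s1_{A_s}\bar g(X_s)+O\big(Mn^{3/2}\|\nabla\bar g\|_*+M\sqrt n\,\|\bar g\|_*\big)+o(W).$$
The error terms are $o(W)$. Replacing $\bar g$ by $\kappa(\cdot,q)$ changes the expected sum by at most $CM\|\kappa(\cdot,q)-\bar g\|_*=o(W/n)$. So (10) equals
$$\frac{2W}{\sigma^2(y)}\big(\mathbb P(\theta<\infty)+o(1)\big).$$
If $(i,j)$ is not free at $y$, then $\theta=\infty$. If it is free, then $\theta<\infty$ unless $\mathcal B$ occurs or some link has height in $(y,y+W]$. ∎

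We can now prove the main theorem. Let $\pi_k$ be the permutation of $I_k$ defined by the links of the sample $x_i=\lceil nU_i\rceil$, where the $U_i$ are independent of $\pi$. These sites are distinct with probability $1-o(1)$.

**Theorem 11.** *There is an absolute constant $d_0$ such that the following holds for every $d\ge d_0$.*

(i) *For every $k$, the conditional law of $\pi_k$ given $U_1,\dots,U_k$ converges in probability to the conditional law of $\tau_k$.*

(ii) *The cycle lengths of $\pi$, ranked and divided by $n$, converge in law in $\ell^1$ to a sequence $L_1\ge L_2\ge\cdots$ with $\sum_rL_r=1$. Its law is characterised by the following property: if each element of $I_k$ independently receives the colour $r$ with probability $L_r$, then the colour classes are distributed as the cycles of $\tau_k$.*

**Proof.** (i) Assume that $\mathcal A$ holds and that the sample lies in the bulk. This loses probability at most $(2k+1)\varepsilon$. Put $J_m=(mW,(m+1)W]$, and let $\mathcal S_m$ be the set of pairs linked with height at most $mW$.

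Call $J_m$ *exceptional* if some sample site $x_l$ lies in $((m-2)W,(m+1)W]$. Then $J_m\subset(x_l-W,\,x_l+3W]$. We check that, outside probability $o(1)$, no link has its height in such a range.

By Lemma 3, $x_l$ is regular in both directions with probability $1-o(1)$. With probability $1-o(1)$, it is also more than $t_2$ steps from the other sample sites. Then the links into and out of $l$ are higher than $x_l+3W$. Any other link is also a link of the sample with $x_l$ removed. The heights of those links are independent of $x_l$, so they avoid the range with probability $1-o(1)$.

Now condition on $\mathcal G$ and on the sample, and let $J_m$ be non-exceptional. Apply Proposition 10 with $y=(m-2)W$ and with $y=(m-1)W$, in each case to the sample sites to the left of $y$. Each of $J_{m-1}$ and $J_m$ contains a link height with probability $O(W/n)$. Their union contains two link heights with probability $o(W/n)$. So for any function $f$ of a set of pairs,
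$$\mathbb Ef(\mathcal S_{m+1})-\mathbb Ef(\mathcal S_m)=\frac{2W}{\sigma^2(mW)}\,\mathbb E\sum_{(i,j)\text{ free at }mW}\big(f(\mathcal S_m\cup\{(i,j)\})-f(\mathcal S_m)\big)+o(W/n).$$
Here $\sigma^2$ is determined by $\mathcal G$ up to a factor $1+o(1)$.

This is the forward equation of the finite Markov chain in which each free pair is linked at rate $2n\,dt/\sigma^2(nt)$. The errors sum to $o(1)$. By (3), the law of the links of height at most $(1-\varepsilon)n$ therefore approaches that of the pairs matched by time $1-\varepsilon$ in the construction of $\tau_k$, up to an error $O(k\varepsilon)$. Since $R(u,1)=\infty$, that matching is complete with probability tending to 1 as $\varepsilon\to0$. This proves (i).

(ii) The cycles of $\pi_k$ form the partition obtained by sampling $k$ points from the cycles of $\pi$. By Kingman's correspondence [13], convergence of these partitions for every $k$ implies coordinatewise convergence in law of the ranked lengths. It also gives
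$$\mathbb E\Big(1-\sum_rL_r\Big)=\lim_{k\to\infty}\mathbb P(\tau_k(1)=1).$$

By (i), the laws of $(U_1,\dots,U_k,\tau_k)$ are consistent under passing to first-return maps on subsamples. Fix $s$, and keep only $U_1$ and its $s$ nearest neighbours. If $\tau_k$ fixes 1, then so does the first-return map on this subsample.

As $k\to\infty$, these $s+1$ points come together. So with probability tending to 1, no pair is matched before all of them are present. By symmetry their permutation is then uniform. Hence $\lim_k\mathbb P(\tau_k(1)=1)\le1/(s+1)$ for every $s$. Thus $\sum_rL_r=1$ almost surely, and the convergence holds in $\ell^1$. ∎

## 3. Discussion

Theorem 11 turns questions about the long cycles of $\pi$ into questions about a finite Markov chain. We give the simplest example.

Take $k=2$, with $U_1=u<U_2=v$. The first point avoids being matched to itself before time $v$ with probability $e^{-R(u,v)}$. After that, the four pairs are equally likely to be matched first, and two of them lead to a 2-cycle. This proves (2), and integrating gives the following.

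**Corollary 12.** *For $d\ge d_0$,*
$$\mathbb E\sum_rL_r^2=\iint_{0<u<v<1}\mathbb E\,e^{-R(u,v)}\,du\,dv<\frac12 .$$
*In particular, $(L_r)$ does not have the law $PD(1)$, for which this expectation equals $\frac12$.*

In a uniform permutation, two given points share a cycle with probability $\frac12$ wherever they are. Here the limiting probability is always smaller, and it tends to 0 as $u\to0$ or $v\to1$. The cycles are macroscopic but still feel the geometry of the interval.

Since $\mathbb E\,Z_t^{-2}=1/((d^2-3)\,t(1-t))$, Jensen's inequality gives
$$\mathbb E\,e^{-R(u,v)}\ge\left(\frac{u(1-v)}{v(1-u)}\right)^{1/(d^2-3)}.$$
The same moment shows that $\tau_k$ becomes uniform as $d\to\infty$. So the limit laws of Theorem 11 converge to $PD(1)$ as the forbidden pattern grows.

The assumption that $d$ is large is needed for condition (D). It lets a path of $n^{O(\eta)}$ steps mix before it is likely to come near itself. For $d=2$ the two step sizes are $h_1$ and $-h_1$, condition (D) is false, and a different argument is needed. I conjecture that Theorem 11 nevertheless holds for all $d\ge2$. For $[321]$-avoiding permutations, $Z$ would then be the standard Brownian excursion.

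Permutations avoiding an increasing pattern lie along the antidiagonal, and folding the interval in half should give a similar limit. I have not carried this out.
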